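\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[hmarginratio=1:1,bottom=3cm]{geometry}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\cC}{\mathcal C}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\step}[2]{\medskip\noindent #1)\quad\emph{#2}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title[Near-optimal cost for stochastic control]{Near-optimal cost $\eps^{-d/2-O(1)}$ for the approximation of degenerate stochastic control problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jakobsen, Picarelli and Reisinger proved order $1/4$ convergence for piecewise constant policies and related schemes. We ask how fast \emph{any} method can approximate the value of a controlled diffusion in $\R^d$. For finitely many actions and $C^2$ data, we compute the value at any given point to accuracy $\eps$ in time $O(\eps^{-d/2-5-\eta})$, for every $\eta>0$. The diffusion may be controlled and degenerate, and the value function need not be differentiable. The underlying scheme attains every order below $2$. The leading term $d/2$ of the exponent is optimal. Under the Strong Exponential Time Hypothesis it remains optimal however smooth the data are.
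\end{abstract}
\maketitle

\section{Introduction}

This paper determines, up to an additive constant, the exponent in the cost of approximating the value of a stochastic control problem. Let $W$ be a $p$-dimensional Wiener process with its completed natural filtration $(\mathcal F_r)$. A control $\alpha$ is a progressively measurable process with values in a set $A$. For $(t,x)\in[0,1]\times\R^d$ consider
\begin{align*}
X_s&=x+\int_0^s b_{\alpha_r}(t+r,X_r)\dd r+\int_0^s\sigma_{\alpha_r}(t+r,X_r)\dd W_r,\\
v(t,x)&=\sup_\alpha\E\Big[\int_0^{1-t}f_{\alpha_r}(t+r,X_r)\dd r+g(X_{1-t})\Big].
\end{align*}
Our assumptions are:
\begin{itemize}
\item[\bf(H1)] $A$ is finite;
\item[\bf(H2)] $b_a,\sigma_a,f_a,g$ and their derivatives in $(t,x)$ of order at most two are continuous and bounded by $K>0$.
\end{itemize}
Compact control sets are covered in Section \ref{sec:compact}. Translating $x$ and rescaling $[t,1]$ to $[0,1]$ preserves (H2). It is therefore enough to approximate $v(0,0)$, and all our estimates are uniform in the point of evaluation.

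By an algorithm we mean a deterministic random access machine with words of $O(\log(1/\eps))$ bits, where $\eps$ is the required accuracy. In one step it may evaluate the data at a point, with argument and answer of this length. It may depend on $d$, $p$ and $K$.

Most known error bounds concern monotone approximations and Lipschitz data. Krylov \cite{Kry99} obtained order $1/6$ in the time step for piecewise constant policies. Jakobsen, Picarelli and Reisinger \cite{JPR} raised this to $1/4$, in line with the semi-Lagrangian bounds of \cite{DJ}. For a class of finite difference schemes, \cite{Kry05} gives the error $\Delta t^{1/4}+\Delta x^{1/2}$, which calls for about $\eps^{-2d-4}$ grid points. General monotone schemes are treated in \cite{BJ}.

Higher orders have been proved under further restrictions. Order $1$ is obtained in \cite{JPR} when the value functions are smooth, and in $L^1$ for first order convex equations in \cite{LT,BC}. The high order estimates for filtered schemes \cite{BPR}, and for Galerkin methods under a Cordes condition \cite{SS}, also need a regular solution. In a degenerate problem, however, $v$ can have kinks even when the data are analytic. We know of no published bound of order above $1$ for the general problem.

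There is a reason to hope for order $2$. Under (H2), $v$ is semiconvex in $x$, and a Lipschitz convex function on a cube is described to accuracy $\eps$ by about $\eps^{-d/2}$ parameters \cite{Br}. The same count appears in max-plus approximation \cite{GMQ}. It does not by itself give an algorithm, because compressing the solution at every time step accumulates errors. For the same reason, discrete time complexity results such as \cite{CT} do not settle the question.

We avoid time stepping and minimise over smooth supersolutions, as in the duality theory of Fleming and Vermes \cite{FV} and the numerical method of \cite{LHPT}. The obstacle is that smoothing a kink at scale $h$ costs order $h$. Our main new observation is that the Moreau envelope of $v$, which has no kinks \cite{LL}, satisfies a \emph{convex} Bellman equation once its parameter is made a state variable. The Hopf--Cole formula then gives a smooth supersolution of this equation with a second order error. It takes over the role played by shaking and mollification in \cite{Kry99,JPR}.

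Section \ref{sec:main} contains the scheme, its error and cost, and the lower bounds. Section \ref{sec:cons} derives an order barrier for arbitrary schemes.

\section{Main result}\label{sec:main}

The Strong Exponential Time Hypothesis (SETH) states that for every $\eta>0$ there is a $k$ such that $k$-SAT with $n$ variables cannot be solved in time $O(2^{(1-\eta)n})$. It is used only in part (iii) below.

\begin{theo}\label{th:main}
Fix $d,p\ge1$ and $K>0$, and let $\eps>0$ be small.
\begin{itemize}
\item[(i)] For every $\eta>0$ there is an algorithm which, for all data satisfying {\rm(H1)--(H2)}, computes $v(0,0)$ within $\eps$ in time
\[
C\,|A|\,\eps^{-d/2-5-\eta},\qquad C=C(d,p,K,\eta).
\]
\item[(ii)] Every algorithm for this task makes at least $c\,\eps^{-d/2}$ evaluations of the data in the worst case, where $c=c(d,K)>0$.
\item[(iii)] Assume SETH, and let $d\ge2$, $r\ge2$ and $\gamma<(d-1)/2$. No algorithm performs the task in time $O(\eps^{-\gamma})$, even if the data are $C^\infty$ with all derivatives up to order $r$ bounded by $K$.
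\end{itemize}
Parts {\rm(ii)} and {\rm(iii)} hold already for $\sigma=0$ and $|A|=2$.
\end{theo}

The algorithm solves a convex program for a spline of order $k\ge4$ on a uniform mesh of size $h$ in $d+2$ variables. The program and its optimal value $v_h$ are defined in Section \ref{sec:scheme}.

\begin{theo}\label{th:rate}
Under {\rm(H1)--(H2)}, for all sufficiently small mesh sizes $h$ of the scheme,
\[
|v_h-v(0,0)|\le C\,h^{2-4/k}\log^2(1/h).
\]
\end{theo}

In Sections \ref{sec:back}--\ref{sec:cost}, constants and smallness conditions depend only on $d,p,K$ and $k$. Matrices carry the Frobenius norm and inner product $\Sigma:Q$.

\subsection{Background results and regularisation}\label{sec:back}

We first make time a state variable and remove the terminal reward. Let $\kappa(s)$ be a positive multiple of $(s-1)^3(2-s)^3$ on $[1,2]$ and zero elsewhere, with $\int\kappa^2=1$. Put $t(s)=\int_{-\infty}^s\kappa^2$. For $z=(s,x)\in\R^{d+1}$ take the drift, diffusion and running reward
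\[
\begin{pmatrix}1\\ \kappa(s)^2b_a(t(s),x)\end{pmatrix},\qquad
\begin{pmatrix}0\\ \kappa(s)\sigma_a(t(s),x)\end{pmatrix},\qquad
\kappa(s)^2f_a(t(s),x)+\kappa(s-1)^2g(x).
\]
These functions are bounded in $C^2$. The new process runs the original problem with a deterministic change of clock while $s\in[1,2]$. It then keeps $x$ fixed and collects $g(x)$ while $s\in[2,3]$. Its value at the origin is thus $v(0,0)$.

Let $\delta\le1/4$ be the reciprocal of an integer, and set
\[
\theta=\delta^2.
\]
Replace each new coefficient $\psi$ by $\sum_{j\in\Z^{d+1}}\psi_jB(z/\delta-j)$. Here $B$ is the centred tensor product cubic B-spline, and $\psi_j$ is a rational approximation of $\psi(\delta j)$ within $\theta$. The first components of drift and diffusion, and the zeros due to $\kappa$, are kept exact. The differences of $(\psi_j)$ of order $i\le2$ are $O(\delta^i)$, and the spline formula reproduces affine functions. So the replacement is bounded in $C^2$ uniformly in $\delta$, and differs from $\psi$ by $O(\theta)$.

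Until the end of Section \ref{sec:cost}, $b_a,\sigma_a,f_a$ denote these piecewise polynomial functions on $\R^{d+1}$. We write $z_0$ for the time coordinate of $z$, and define
\[
\mathrm dZ_r=b_{\alpha_r}(Z_r)\dd r+\sigma_{\alpha_r}(Z_r)\dd W_r,\quad Z_0=z,\qquad
u(z)=\sup_\alpha\E\int_0^\infty f_{\alpha_r}(Z_r)\dd r.
\]
Let $\cH_a(z,q,Q)=b_a(z)\cdot q+\sigma_a(z):Q+f_a(z)$.

\begin{prop}\label{pr:basic}
We have $|u(0)-v(0,0)|\le C\theta$, and $u=0$ for $z_0\ge7/2$. There is an integer $C_1\ge1$, depending only on $d,p,K$, with the following properties.
\begin{itemize}
\item[(a)] $|f_a|$, $|u|$ and the Lipschitz constant of $u$ are at most $C_1$, and $u+C_1|z|^2/2$ is convex. For every $a$, in the sense of distributions,
\begin{equation}\label{eq:super}
\tfrac12\tr(\sigma_a^TD^2u\,\sigma_a)+b_a\cdot Du+f_a\le0.
\end{equation}
\item[(b)] For any control and $Z_0=0$, the adapted solution of the adjoint equation
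\[
\mathrm dP_r=-D_z\cH_{\alpha_r}(Z_r,P_r,Q_r)\dd r+Q_r\dd W_r,\qquad P_4=0,
\]
satisfies $|P_r|\le C_1$ and $\E\exp\big(C_1^{-1}\int_0^4|Q_r|^2\dd r\big)\le2$.
\end{itemize}
\end{prop}

\begin{proof}
These facts are classical; see \cite{Kry80,YZ}. The first estimate is the $L^2$ stability of SDEs with respect to their coefficients.

(a) The coefficients are constant outside $0\le z_0\le4$. The first two derivatives of $Z_r$ in $z$ therefore have moments bounded uniformly in $\alpha$. Hence $u$ is a supremum of functions bounded uniformly in $C^2$. If $T_r$ is the semigroup for the constant control $a$, dynamic programming gives $T_ru-u+\int_0^rT_sf_a\dd s\le0$. Integrate against a nonnegative test function, divide by $r$ and let $r\to0$ to obtain \eqref{eq:super}.

(b) The equation is linear with bounded coefficients. With $\Gamma_r=D_zZ_r$, its solution satisfies
\[
P_r=\E\Big[\int_r^4(\Gamma_s\Gamma_r^{-1})^TDf_{\alpha_s}(Z_s)\dd s\,\Big|\,\mathcal F_r\Big],
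\]
which is bounded. It\^o's formula for $|P|^2$ gives $\E[\int_\tau^4|Q_r|^2\dd r\,|\,\mathcal F_\tau]\le C$ for all stopping times $\tau\le4$. By the energy inequality \cite{Ka}, $\E(\int_0^4|Q_r|^2\dd r)^n\le n!\,C^n$ for all $n$. Take $C_1\ge2C$.
\end{proof}

We now introduce the equation to be discretised. Its variables are $w\in\R^{d+1}$ and $\lambda\in(0,1]$. For functions of $(w,\lambda)$, $D$ denotes the derivative in $w$ and $\nabla$ the derivative in $(w,\lambda)$. For $a\in A$ and $\Sigma\in\R^{(d+1)\times p}$ put $\beta=C_2\lambda(1+|\Sigma|)$ and
\begin{align}
H_{a,\Sigma}(w,\lambda,q)&=b_a(z)\cdot q+f_a(z)-\frac{|\Sigma-\sigma_a(z)|^2}{2\lambda}+\frac\beta2|q|^2,\qquad z=w-\lambda q,\label{eq:H}\\
F_{a,\Sigma}[\varphi]&=\tfrac12\tr(\Sigma^TD^2\varphi\,\Sigma)+\beta\,\partial_\lambda\varphi+H_{a,\Sigma}(w,\lambda,D\varphi).\notag
\end{align}
To motivate this, consider the Moreau envelope $M(w,\lambda)=\min_x\{u(x)+|x-w|^2/(2\lambda)\}$. Formally, the Bellman equation for $u$ turns into $\sup_{a,\Sigma}F_{a,\Sigma}[M]=0$. This is so for any $\beta$, because $\partial_\lambda M+|DM|^2/2=0$. We use the freedom in $\beta$ to make the equation convex.

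\begin{prop}\label{pr:convex}
If the integer $C_2$ is large enough, $H_{a,\Sigma}$ is convex in $q$ on $\{|q|\le C_1+2\}$. If $|D\varphi|,|D\psi|\le C_1+2$, then
\begin{equation}\label{eq:pert}
|F_{a,\Sigma}[\varphi]-F_{a,\Sigma}[\psi]|\le C(1+|\Sigma|^2)\big(|\nabla(\varphi-\psi)|+|D^2(\varphi-\psi)|\big).
\end{equation}
\end{prop}

\begin{proof}
With $Q=(\Sigma-\sigma_a(z))/\lambda$, differentiation gives
\begin{equation}\label{eq:DH}
D_qH_{a,\Sigma}=b_a(z)-\lambda D_z\cH_a(z,q,Q)+\beta q.
\end{equation}
This is bounded by $C(1+|\Sigma|)$, which implies \eqref{eq:pert}. The Hessian in $q$ is
\[
\beta I-\lambda(Db_a+Db_a^T)-\lambda\sum_{i,j}D\sigma_a^{ij}\otimes D\sigma_a^{ij}+\lambda^2D_z^2\cH_a(z,q,Q).
\]
All terms after the first are bounded by $C\lambda(1+|\Sigma|)$, with $C$ independent of $C_2$.
\end{proof}

Fix such a $C_2$. With $\xi$ a standard Gaussian vector in $\R^{d+1}$, define the Hopf--Cole regularisation
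\[
\Phi(w,\lambda)=-\theta\log\E\exp\big(-u(w+\sqrt{\theta\lambda}\,\xi)/\theta\big).
\]
The next result is the key estimate. For fixed $\lambda$, the function $\Phi$ is smooth at scale $\sqrt\theta$, while its errors are of size $\theta$ up to a logarithm.

\begin{prop}\label{pr:HC}
For $\theta\le\lambda\le1/(2C_1)$ and all $w,a,\Sigma$,
\begin{gather}
|\Phi|\le C_1,\qquad|D\Phi|\le C_1,\qquad|\nabla^j\Phi|\le C\theta(\theta\lambda)^{-j/2}\quad(2\le j\le k),\label{eq:der}\\
F_{a,\Sigma}[\Phi]\le C\theta(1+|\Sigma|),\label{eq:FPhi}\\
\Phi(w,\lambda)-\frac{|w|^2}{2\lambda}\le u(0)+C\theta\log(1/\theta),\qquad
\Phi(w,\lambda)\ge-C\theta\quad\text{if }w_0=4.\label{eq:ends}
\end{gather}
\end{prop}

\begin{proof}
Fix $(w,\lambda)$. For $x\in\R^{d+1}$ let $U=|x-w|^2/(2\lambda)$ and $V=u+U$. Write $\av\cdot$ for the average under the probability density $\pi$ proportional to $e^{-V/\theta}$. Set
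\[
q=D\Phi(w,\lambda),\qquad z=w-\lambda q,\qquad y=x-z.
\]
Differentiating under the integral gives
\begin{equation}\label{eq:cov}
\av y=0,\qquad D^2\Phi=\frac I\lambda-\frac{\av{yy^T}}{\theta\lambda^2}.
\end{equation}
By semiconvexity, $D^2V\ge I/(2\lambda)$. Gaussian concentration for strongly log-concave measures \cite{BGL} then gives
\begin{equation}\label{eq:mom}
\av{|y|^n}\le C(n,d)(\theta\lambda)^{n/2}\qquad(n\ge1).
\end{equation}

\step{1}{Derivatives.} The first two bounds in \eqref{eq:der} are inherited from $u$. For the third, write
\begin{equation}\label{eq:Phi}
\Phi=-\theta\log\int e^{-V/\theta}\dd x+\frac{(d+1)\theta}2\log(\theta\lambda)+\text{const}\cdot\theta.
\end{equation}
A derivative of order $j$ of the first term is a sum of terms $\pm\theta^{1-m}$ times a joint cumulant under $\pi$ of components of $\nabla^{j_1}U,\dots,\nabla^{j_m}U$, where $j_1+\dots+j_m=j$ and all $j_i\ge1$.

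Each component of $\nabla^iU$ is $\lambda^{1-i}$ times a polynomial in $(w-x)/\lambda=q-y/\lambda$. By \eqref{eq:mom} and $\theta\le\lambda$, this polynomial has bounded mean, and differs from its mean by $O(\sqrt{\theta/\lambda})$ in every $L^n(\pi)$. The terms with $m\ge2$ are therefore bounded by
\[
C\theta^{1-m}\lambda^{m-j}(\theta/\lambda)^{m/2}=C\theta\lambda^{-j}(\lambda/\theta)^{m/2}\le C\theta(\theta\lambda)^{-j/2}.
\]
The term with $m=1$ is $O(\lambda^{1-j})$, and the rest of \eqref{eq:Phi} contributes $O(\theta\lambda^{-j})$. For $j\ge2$ both obey the same bound.

\step{2}{The diffusion terms.} We drop the index $a$. Taylor's formula, $\av y=0$ and \eqref{eq:mom} give
\begin{equation}\label{eq:mean}
|\av\psi-\psi(z)|\le C\theta\lambda\qquad\text{for }\psi=b,\ f,\ \sigma,\ |\sigma|^2.
\end{equation}
Let $\sigma^i,\Sigma^i$ be the $i$-th columns, and let $S=\sigma^i\cdot DV/\theta-\dv\sigma^i$. Integration by parts gives $\av{S\psi}=\av{\sigma^i\cdot D\psi}$. Taking $\psi=S$ and integrating by parts once more yields the Bochner identity
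\[
\theta\av{S^2}=\av{\sigma^i\cdot D^2u\,\sigma^i}+\frac{\av{|\sigma^i|^2}}\lambda+\theta\av{\tr(D\sigma^iD\sigma^i)}.
\]
The first term on the right means $-\int Du\cdot\dv(\pi\,\sigma^i\otimes\sigma^i)\dd x$. In this form the identity contains only $u$ and $Du$, so it extends from smooth to bounded Lipschitz $u$ by mollification.

Now argue as in the Cram\'er--Rao inequality. Take $\psi=\Sigma^i\cdot y/\lambda$, use $S\psi\le\theta S^2/2+\psi^2/(2\theta)$, and sum over $i$:
\[
\frac{\Sigma:\av\sigma}\lambda\le\frac12\av{\tr(\sigma^TD^2u\,\sigma)}+\frac{\av{|\sigma|^2}}{2\lambda}+\frac{\av{|\Sigma^Ty|^2}}{2\theta\lambda^2}+C\theta.
\]
Together with \eqref{eq:cov} and \eqref{eq:mean}, this gives
\begin{align*}
\frac12\tr(\Sigma^TD^2\Phi\,\Sigma)-\frac{|\Sigma-\sigma(z)|^2}{2\lambda}
&=\frac{\Sigma:\sigma(z)}\lambda-\frac{|\sigma(z)|^2}{2\lambda}-\frac{\av{|\Sigma^Ty|^2}}{2\theta\lambda^2}\\
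&\le\frac12\av{\tr(\sigma^TD^2u\,\sigma)}+C\theta(1+|\Sigma|).
\end{align*}

\step{3}{The other terms.} We have $DV=Du-q+y/\lambda$ and $\av{b\cdot DV}=\theta\av{\dv b}$. Also $\av{b\cdot y}=\av{(b-b(z))\cdot y}=O(\theta\lambda)$. With \eqref{eq:mean}, it follows that
\[
b(z)\cdot q+f(z)=\av{b\cdot Du+f}+O(\theta).
\]
Since $e^{-\Phi/\theta}$ solves a heat equation, $\partial_\lambda\Phi+|q|^2/2=\theta\Delta\Phi/2=O(\theta/\lambda)$. Multiplied by $\beta$, this is $O(\theta(1+|\Sigma|))$. Adding up,
\[
F_{a,\Sigma}[\Phi]\le\big\langle\tfrac12\tr(\sigma^TD^2u\,\sigma)+b\cdot Du+f\big\rangle+C\theta(1+|\Sigma|).
\]
The density $\pi$ is nonnegative and belongs to $W^{1,1}$. As $Du$ is bounded, $\pi$ is an admissible test function in \eqref{eq:super}. This proves \eqref{eq:FPhi}.

\step{4}{The bounds \eqref{eq:ends}.} Restrict the integral in \eqref{eq:Phi} to the ball $|x|\le\theta$ and apply Jensen's inequality. The mean of $V$ on this ball is at most $u(0)+C_1\theta+(|w|^2+\theta^2)/(2\lambda)$, which gives the first bound.

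If $w_0=4$, then $u$ vanishes near $w$, and semiconvexity gives $u(x)\ge-C_1|x-w|^2/2$ everywhere. Hence $e^{-\Phi/\theta}\le\E e^{|\xi|^2/4}=2^{(d+1)/2}$.
\end{proof}

\subsection{The scheme and the proof of Theorem \ref{th:rate}}\label{sec:scheme}

For small $\theta$ let
\[
R=\lceil\log(1/\theta)\rceil,\qquad\lambda_-=\frac1R,\qquad\lambda_+=\frac1{4C_1},\qquad
\cO=[-1,5]\times[-R,R]^d\times[\lambda_-,\lambda_+].
\]
Let $1/h$ be the smallest positive multiple of $4C_1R$ for which
\begin{equation}\label{eq:h}
h\le(\theta/R)^{k/(2k-4)}.
\end{equation}
The two sides of \eqref{eq:h} are then comparable, and $\cO$ is a union of $O(R^dh^{-d-2})$ mesh cells of side $h$.

The unknowns are a number $c$ and a tensor product spline $\varphi\in C^{k-2}(\cO)$ of degree $k-1$ in each variable on this mesh. We define $v_h$ as the minimum of $c$ subject to the following constraints on $\cO$:
\begin{itemize}
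\item[\bf(S1)] $|c|,\ |\varphi|,\ \lambda|\nabla^2\varphi|\le R$ and $|D\varphi|\le C_1+1$;
\item[\bf(S2)] $F_{a,\Sigma}[\varphi]\le R\theta(1+|\Sigma|^2)$ for all $a$ and $\Sigma$;
\item[\bf(S3)] $\varphi\ge-R\theta$ where $w_0=4$;
\item[\bf(S4)] $\varphi(w,\lambda_-)-|w|^2/(2\lambda_-)\le c$.
\end{itemize}
By Proposition \ref{pr:convex}, the feasible set is convex.

\step{1}{Upper bound on $v_h$.} Let $\varphi$ be a local spline quasi-interpolant of $\Phi$ which reproduces polynomials of degree below $k$ \cite{Sch}. By Taylor's formula, \eqref{eq:der} and \eqref{eq:h},
\[
\|\varphi-\Phi\|_{C^2(\cO)}\le Ch^{k-2}\,\theta\,(\theta/R)^{-k/2}\le C\theta.
\]
For small $\theta$, $R$ exceeds any fixed constant. Proposition \ref{pr:HC} and \eqref{eq:pert} therefore show that $\varphi$ is feasible with $c=u(0)+CR\theta$. Thus
\begin{equation}\label{eq:upper}
v_h\le u(0)+CR\theta.
\end{equation}

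\step{2}{Lower bound on $v_h$.} For later use we allow some slack. We claim that if $\varphi\in C^2(\cO)$ satisfies
\begin{equation}\label{eq:slack}
|\varphi|\le2R,\quad|D\varphi|\le C_1+2,\quad F_{a,\Sigma}[\varphi]\le2R\theta(1+|\Sigma|^2),\quad\varphi|_{w_0=4}\ge-2R\theta,
\end{equation}
then
\begin{equation}\label{eq:lower}
u(0)\le\max_w\Big\{\varphi(w,\lambda_-)-\frac{|w|^2}{2\lambda_-}\Big\}+CR\theta.
\end{equation}

Fix any control $\alpha$, and take $Z,P,Q$ from Proposition \ref{pr:basic}(b). Define the adapted processes
\[
\Sigma_r=\sigma_{\alpha_r}(Z_r)+\lambda_rQ_r,\qquad
\dot\lambda_r=\beta_r=C_2\lambda_r(1+|\Sigma_r|),\quad\lambda_0=\lambda_-,\qquad
Y_r=Z_r+\lambda_rP_r.
\]
The equation for $\lambda$ is solved pathwise until $\lambda$ reaches $\lambda_+$. Let $\tau$ be the first time at which $\lambda_r=\lambda_+$, or a space coordinate of $Z_r$ reaches $\pm(R-1)$, or $r=4$. Since $|\lambda_rP_r|\le1/4$, we have $(Y_r,\lambda_r)\in\cO$ for $r\le\tau$.

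Early stopping is rare. Indeed, $\frac{\mathrm d}{\mathrm dr}\lambda_r^{-1}\ge-C\lambda_r^{-1}-C_2|Q_r|$, so
\[
\lambda_r^{-1}\ge e^{-4C}R-C_2\int_0^4|Q_s|\dd s.
\]
For large $R$, reaching $\lambda_+$ thus requires $\int_0^4|Q_s|^2\dd s\ge R^2/C$. By Proposition \ref{pr:basic}(b) and the exponential martingale inequality for $Z$,
\begin{equation}\label{eq:rare}
\mathbb P(\tau<4)\le Ce^{-R^2/C}\le\theta.
\end{equation}

Write $H(q)=H_{\alpha_r,\Sigma_r}(Y_r,\lambda_r,q)$. At $q=P_r$, the point $z$ in \eqref{eq:H} is $Z_r$. Hence \eqref{eq:DH} and It\^o's formula give
\begin{align*}
\mathrm dY_r&=D_qH(P_r)\dd r+\Sigma_r\dd W_r,\\
f_{\alpha_r}(Z_r)\dd r-\mathrm d\big(\tfrac12\lambda_r|P_r|^2\big)&=\big(H(P_r)-P_r\cdot D_qH(P_r)\big)\dd r-\lambda_rP_r\cdot Q_r\dd W_r.
\end{align*}
Consider
\[
N_r=\varphi(Y_r,\lambda_r)-\tfrac12\lambda_r|P_r|^2+\int_0^rf_{\alpha_s}(Z_s)\dd s.
\]
Its drift is
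\[
\tfrac12\tr(\Sigma_r^TD^2\varphi\,\Sigma_r)+\beta_r\partial_\lambda\varphi+H(P_r)+D_qH(P_r)\cdot(D\varphi-P_r).
\]
By convexity of $H$, this is at most $F_{\alpha_r,\Sigma_r}[\varphi]\le2R\theta(1+|\Sigma_r|^2)$. Both $\Sigma_r$ and the martingale integrand of $N$ are bounded by $C(1+|Q_r|)$. It follows that $\E N_\tau\le N_0+CR\theta$.

Since $Y_0=\lambda_-P_0$, the number $N_0$ is at most the maximum in \eqref{eq:lower}. On $\{\tau=4\}$ we have $P_\tau=0$, and $Y_\tau$ has time coordinate $4$. On $\{\tau<4\}$ we use $|\varphi|\le2R$. This gives
\[
N_\tau\ge\int_0^4f_{\alpha_r}(Z_r)\dd r-2R\theta-CR\,\mathbf 1_{\{\tau<4\}}.
\]
Take expectations, use \eqref{eq:rare}, and maximise over $\alpha$. This proves \eqref{eq:lower}.

\step{3}{Conclusion.} By \eqref{eq:upper}, \eqref{eq:lower}, (S4) and Proposition \ref{pr:basic}, $|v_h-v(0,0)|\le CR\theta$. The choice of $h$ gives $R\theta\le CR^2h^{2-4/k}$ and $R\le C\log(1/h)$. \qed

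\subsection{Proof of Theorem \ref{th:main}(i)}\label{sec:cost}

A general polynomial time solver would multiply the exponent $d/2$ by a constant. We need the cost to be almost linear in the number of cells, up to a power of $\theta$ that does not depend on $d$. Below, $\widetilde O$ hides powers of $\log(1/\theta)$.

\step{1}{Local feasible sets.} Let the vector $y$ consist of $c$ and the B-spline coefficients of $\varphi$. The constraints on a closed cell $G$ involve only a subvector $y|_G$ of fixed length $k^{d+2}+1$. They define a closed convex set $\cC_G$.

The B-splines that do not vanish on $G$ are linearly independent there. By (S1) and scaling, $\cC_G$ lies in a cube of radius $CR$. Changing the coefficients by at most $\zeta$ changes $\varphi$ by at most $C\zeta h^{-2}$ in $C^2(G)$.

We also have an explicit interior point. Take
\[
\varphi^\circ=6C_1-C_1w_0-\tfrac12C_1^2\lambda,\qquad c^\circ=8C_1.
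\]
The time component of $b_a$ is $1$, so $F_{a,\Sigma}[\varphi^\circ]\le-C_1+\sup f_a\le0$. The other constraints hold with a margin of at least $1$. By \eqref{eq:pert}, $\cC_G$ contains a ball of radius $\theta h^2/C$ about this point.

\step{2}{Local optimisation.} Membership of a rational vector in $\cC_G$ can be decided exactly. Each of (S1), (S3), (S4) is a first order formula over the reals, of fixed size, with rational parameters. By the Tarski--Seidenberg theorem it is equivalent to a fixed Boolean combination of polynomial inequalities in those parameters. It can thus be tested in time polynomial in their bit length.

If (S1) holds, then $w-\lambda D\varphi$ varies over $G$ by at most $CRh\le\delta$. It therefore meets only boundedly many polynomial pieces of the data. So (S2) is also a formula of fixed size for each $a$, including the quantifier over $\Sigma$. The data themselves are prepared from $\widetilde O(|A|\delta^{-d-1})$ samples.

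We use the following consequence of the ellipsoid method \cite[Section 4.3]{GLS}. Suppose a convex body is given by a membership test and by known inscribed and circumscribed balls. Then one can find a point within $\zeta$ of the body that minimises a given linear function of norm at most one up to an error $\zeta$. The time and number of tests are polynomial in the dimension, the input length and $\log(1/\zeta)$.

We take $\zeta=\theta h^2/C_3$, with a large integer $C_3$ chosen below. One such minimisation over $\cC_G$ then costs $\widetilde O(|A|)$.

\step{3}{Coupling the cells.} Let $y$ range over a cube of radius $CR$ containing the feasible set. Give each cell its own copy $y^G\in\cC_G$. For a level $\bar c\in[-R-1,R]$, consider the linear inequalities
\[
y^G-y|_G\le0,\qquad y|_G-y^G\le0\quad\text{for all }G,\qquad c-\bar c\le0.
\]
Write them as $\ell_i\le0$, $i=1,\dots,m$. We have $m=\widetilde O(h^{-d-2})$ and $|\ell_i|\le L=CR$. The system is solvable exactly when $\bar c\ge v_h$.

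We apply the multiplicative weights method \cite{AHK}. Let $\ell_i^j$ be the value of $\ell_i$ at the $j$-th iterate. In round $j$, take probabilities
\[
\pi_i^j\propto\exp\Big(\zeta L^{-2}\sum_{j'<j}\ell_i^{j'}\Big),
\]
and choose the iterate to minimise $\sum_i\pi_i^j\ell_i$. This linear function has coefficients of total size at most $2$, and its minimisation separates over the cube and the sets $\cC_G$. By step 2, it is done up to $C\zeta$ in time $\widetilde O(|A|m)$.

After $J=\lceil L^2\zeta^{-2}\log m\rceil$ rounds, the standard regret bound gives
\[
\max_i\frac1J\sum_{j=1}^J\ell_i^j\le\frac1J\sum_{j=1}^J\sum_i\pi_i^j\ell_i^j+2\zeta.
\]
Rounding each probability within $\zeta/(mL)$ adds only $O(\zeta)$. Numbers of polylogarithmic length therefore suffice throughout.

If $\bar c\ge v_h$, the average of the iterates consequently satisfies $\max_i\ell_i\le C_4\zeta$, with $C_4$ independent of $C_3$. We \emph{accept} $\bar c$ whenever this inequality holds.

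Suppose $\bar c$ is accepted. By convexity of $\cC_G$, the averaged vector $y$ has $y|_G$ within $C\zeta$ of $\cC_G$ for every $G$. For $C_3$ large, its spline $\varphi$ is then within $\theta$ in $C^2(G)$ of a locally feasible one. By \eqref{eq:pert}, $\varphi$ satisfies \eqref{eq:slack}. Moreover, the maximum in \eqref{eq:lower} is at most $\bar c+C\theta$. Thus every accepted level satisfies $\bar c\ge u(0)-CR\theta$.

\step{4}{Conclusion.} Rejected levels lie below $v_h$. Bisection therefore finds an accepted level $\bar c\le v_h+\theta$ in $\widetilde O(1)$ runs. By \eqref{eq:upper} and step 3, $|\bar c-v(0,0)|\le CR\theta$. The total time is
\[
\widetilde O(|A|\,mJ)=\widetilde O\big(|A|\,\theta^{-2}h^{-d-6}\big)=\widetilde O\big(|A|\,\theta^{-2-(d+6)k/(2k-4)}\big).
\]
The exponent of $1/\theta$ tends to $d/2+5$ as $k\to\infty$. Take $k$ large and $\theta$ comparable to a small multiple of $\eps/\log(1/\eps)$. \qed

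\subsection{The minimal cost: proof of Theorem \ref{th:main}(ii) and (iii)}

We return to the original problem, with $\sigma=0$ and $A=\{0,1\}$. Fix a standard nonnegative bump function $\chi\in C_c^\infty(0,1)$ with integral one, computable in polynomial time. Given $N$, let $\chi_j(t)=N\chi(Nt-j+1)$ for $j=1,\dots,N$. Under the drift $a\chi_j(t)e$, the controller can move the state by $\vartheta e$ for any $\vartheta\in[0,1]$, and by nothing else.

Part (ii) follows from the usual argument of hiding a bump. Take $N=d$, $f=0$ and $b_a=a\rho\sum_j\chi_je_j$, with $\rho>0$ so small that (H2) holds. The reachable set is $[0,\rho]^d$. It contains the disjoint supports of at least $c\eps^{-d/2}$ bumps of height $3\eps$ that satisfy (H2). An algorithm that makes fewer evaluations on the input $g=0$ misses one of them. It then gives the same answer for two problems with values $0$ and $3\eps$.

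For $C^r$ data this argument gives only $\eps^{-d/r}$. For part (iii) we use Subset Sum: given positive integers $m_1,\dots,m_n\le T$, decide whether some subset has sum $T$. Abboud, Bringmann, Hermelin and Shabtay \cite{ABHS} proved that, under SETH, this cannot be done in time $T^{1-\eta}2^{o(n)}$ for any $\eta>0$.

\step{1}{Passing to vectors.} Let $B=\lceil(T+1)^{1/(d-1)}\rceil$, and let $\omega_j\in\{0,\dots,B-1\}^{d-1}$ list the digits of $m_j$ in base $B$. A subset has sum $T$ exactly when its vectors add up to some $Y\in\{0,\dots,nB-1\}^{d-1}$ with $\sum_iY_iB^{i-1}=T$. Each $Y_i$ is determined modulo $B$ by the preceding ones. So there are at most $n^{d-1}$ such $Y$, and they are easily listed. It suffices to decide, for a given $Y$, whether it is a subset sum of the $\omega_j$.

\step{2}{A control problem.} Put $\Lambda=2nB$, $N=2n+1$, $g=0$ and
\begin{align*}
b_a(t)&=a\sum_{j=1}^n\chi_{2j-1}(t)\,\big(\omega_j/\Lambda,\ 1/2\big),\\
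f(t,x)&=-\sum_{j=1}^n\chi_{2j}(t)\sin^2(2\pi x_d)-\chi_N(t)\sum_{i=1}^{d-1}\sin^2\big(\pi(x_i-Y_i/\Lambda)\big).
\end{align*}
A control amounts to a choice of $\vartheta_1,\dots,\vartheta_n\in[0,1]$, with reward
\[
-\sum_{j=1}^n\sin^2\big(\pi(\vartheta_1+\dots+\vartheta_j)\big)-\sum_{i=1}^{d-1}\sin^2\Big(\frac\pi\Lambda\Big(\sum_j\vartheta_j\omega_{j,i}-Y_i\Big)\Big).
\]
If $Y$ is a subset sum, the value is $0$.

Conversely, suppose some reward exceeds $-\Lambda^{-2}$. Since $|\sin\pi s|\ge2\operatorname{dist}(s,\Z)$, each argument divided by $\pi$ is at distance less than $1/(2\Lambda)$ from $\Z$. Hence $|\vartheta_j-\bar\vartheta_j|<1/\Lambda$ for some $\bar\vartheta_j\in\{0,1\}$. Replacing $\vartheta$ by $\bar\vartheta$ changes $\sum_j\vartheta_j\omega_{j,i}$ by less than $nB/\Lambda=1/2$.

The integer $\sum_j\bar\vartheta_j\omega_{j,i}-Y_i$ is thus at distance less than $1$ from $\Lambda\Z$. Its absolute value is less than $\Lambda$, so it is zero, and $Y$ is a subset sum. The value is therefore at most $-\Lambda^{-2}$ whenever $Y$ is not a subset sum.

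\step{3}{Bounding all derivatives.} Let $\nu=2^{\lceil n^{1/2}\rceil}$ and $\mu=2^{-\lceil n^{3/4}\rceil}$. Replace the data by $b_a(t)/\nu$ and $\mu f(t,\nu x)$. This multiplies the value by $\mu$. The derivatives of order $j$ are now bounded by
\[
C(j,d)\,N^{j+1}(\nu^{-1}+\mu\nu^j).
\]
For each $j$ this tends to zero as $n\to\infty$, uniformly in $T$ and the $m_i$. In particular, the data are admissible for $n\ge n_0(d,r,K)$. Smaller instances are solved by enumeration.

\step{4}{Conclusion.} Accuracy $\eps=\mu/(3\Lambda^2)$ distinguishes the two cases. Each evaluation of the data can be simulated in time polynomial in $n+\log T$. An algorithm with cost $O(\eps^{-\gamma})$ would thus solve Subset Sum in time
\[
T^{2\gamma/(d-1)}\,2^{o(n)}\,(n+\log T)^{O(1)}.
\]
For $\gamma<(d-1)/2$ this contradicts SETH, by \cite{ABHS}. \qed

\section{Consequences for approximation schemes}\label{sec:cons}

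\subsection{An order barrier without monotonicity}

Godunov's order barrier applies to monotone schemes. Theorem \ref{th:main}(iii) gives a barrier for all schemes, including adaptive and spectral ones. Suppose a method has cost $O(h^{-d-c})$ and error $O(h^\rho)$, uniformly over data bounded in some $C^r$. Under SETH, for $d\ge2$,
\[
\rho\le\frac{2(d+c)}{d-1}.
\]
If $c$ is independent of $d$, no fixed order above $2$ is possible in all dimensions. By Theorem \ref{th:rate} and Section \ref{sec:cost}, every order below $2$ is attained with $c=10$.

Some complexity hypothesis is needed here. For $r\ge d+2$, $O(1/\eps)$ samples determine the data within $\eps$ on a box of side $O(\log(1/\eps))$. The semi-Lagrangian recursion of \cite[Section 3.2]{JPR} needs $O(\eps^{-4})$ time steps. It can be evaluated depth first, with memory bounded by a power of $1/\eps$ that is independent of $d$. An unconditional proof of part (iii) would therefore show that $\mathrm P\ne\mathrm{PSPACE}$.

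\subsection{Compact control sets}\label{sec:compact}

Let $A=[0,1]^m$, and let the data satisfy (H2) and be uniformly Lipschitz in $a$. By $L^2$ stability, rounding a control to a grid of size $\eps$ changes its reward by $O(\eps)$. The constants in our error bounds do not depend on $|A|$. Theorem \ref{th:main}(i) thus gives the cost $O(\eps^{-d/2-m-5-\eta})$. The same holds for any compact $A\subset\R^m$ with a given $\eps$-net of size $O(\eps^{-m})$.

\section{Discussion and conclusions}

For $C^2$ data and finitely many actions, the optimal exponent of $1/\eps$ lies between $d/2$ and $d/2+5$. Under SETH it lies between $(d-1)/2$ and $d/2+5$ for every higher degree of smoothness. Thus kinks and controlled degenerate noise do not prevent convergence of order almost $2$, while derivatives of the data beyond the second lower the exponent by at most a constant.

The result is asymptotic. The constants from quantifier elimination and high order splines are very large, and we do not propose the solver for practical use. We have not determined the additive constant in the exponent. Finally, the algorithm computes the value at one prescribed point. We leave open whether the whole function can be computed in the maximum norm on a cube at cost $\eps^{-d/2-O(1)}$.

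\end{document}
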